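\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amscd,amsthm,amssymb,tikz}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\Sb}{{\mathbb S}}
\newcommand{\A}{{\bar A}}
\renewcommand{\P}{{\bar P}}
\newcommand{\Q}{{\bar Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\g}{\gamma}
\newcommand{\Bs}{{\mathcal B}}
\newcommand{\Cs}{{\mathcal C}}
\newcommand{\Os}{{\mathcal O}}
\newcommand{\Id}{\mathrm{Id}}

\title[Counting walls]{Counting walls: a short proof of the conjugacy between geometric and arithmetic maps for compact hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

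\begin{document}

\begin{abstract}
We give a short proof of a theorem of Abrams and Katok: if a generalized Bowen--Series boundary map of a compact hyperbolic surface has the short cycle property, then its natural extension is conjugate to the geometric map of Adler and Flatto by an explicit piecewise M\"obius bijection. The case analysis of the original proof is replaced by a signed count of the geodesics that form the tiling. Both maps raise this count by one, the bijection leaves it unchanged, and the count distinguishes the tiles along a geodesic. The proof applies directly to irregular fundamental polygons and includes the classical cases of Adler and Flatto. With half-open boundary conventions the conjugacy holds at every point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec introduction}

In~\cite{AF91}, Adler and Flatto coded the geodesic flow on a compact surface $M=\Gamma\backslash\D$ of genus $g\ge2$ by conjugating a ``curvilinear'' map, which follows a geodesic from one copy of a fundamental polygon to the next, to a ``rectilinear'' map, which is governed by the forward endpoint of the geodesic alone. Here $\D$ is the Poincar\'e disk, with boundary circle $\Sb$, and $\Gamma$ is a torsion-free cocompact Fuchsian group. Abrams and Katok~\cite{AK19} extended this conjugacy to the family of rectilinear maps with short cycles introduced by Katok and Ugarcovici~\cite{KU17}, and based their construction of arithmetic cross-sections on it. The purpose of this paper is to give a simpler proof of their theorem.

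We use the fundamental $(8g-4)$-gon $\F$ constructed in~\cite[Appendix~A]{AF91}, which need not be regular. Its defining properties are as follows. Indices are taken mod $8g-4$, arcs of $\Sb$ run counterclockwise, and $[a,a)=\emptyset$. The vertices $V_i$ of $\F$ are numbered counterclockwise. Side $i$ runs from $V_i$ to $V_{i+1}$ and extends to a geodesic from $P_i$ to $Q_{i+1}$, and these endpoints occur on $\Sb$ in the order
\[ P_1,Q_1,P_2,Q_2,\dots,P_{8g-4},Q_{8g-4}. \]
The element $T_i\in\Gamma$ maps side $i$ to side $\sigma(i)$, where $\sigma(i)=4g-i$ for odd $i$ and $\sigma(i)=2-i$ for even $i$. With $\rho(i)=\sigma(i)+1$,
\begin{equation}\label{relations}
T_{\sigma(i)}=T_i^{-1},\qquad T_iV_i=V_{\rho(i)},\qquad T_{\rho^3(i)}T_{\rho^2(i)}T_{\rho(i)}T_i=\Id.
\end{equation}
The images of $\F$ under $\Gamma$ are called \emph{tiles}; the tile across side $i$ from $\F$ is $T_i^{-1}\F$. The polygon satisfies the \emph{extension condition} of Bowen and Series~\cite{BS79}: the boundaries of the tiles make up a locally finite union of complete geodesics. We call these geodesics \emph{walls}. Two walls and four tiles meet at each vertex, and the tiles are convex.

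We identify the oriented geodesic $\g=uw$ from $u$ to $w$ with the pair $(u,w)$, and say that it \emph{crosses} a tile if $uw'$ meets the interior of that tile for all $w'$ slightly counterclockwise from $w$. This notion is $\Gamma$-invariant. Let $\Omega_G$ be the set of geodesics that cross $\F$. For $uw\in\Omega_G$ the nearby geodesics $uw'$ all leave $\F$ through the interior of the same side $i$ and then enter $T_i^{-1}\F$. The \emph{geometric}, or curvilinear, map is
\[ F_G:\Omega_G\to\Omega_G,\qquad F_G(u,w)=(T_iu,T_iw). \]
Note that here $w\in[P_i,Q_{i+1})$. The use of $w'$ matters only for geodesics that pass through a vertex.

The rectilinear, or \emph{arithmetic}, maps $F_\A:\Omega_\A\to\Omega_\A$ depend on a partition $\A$ of the circle. Abrams and Katok define a piecewise M\"obius map $\Phi:\Omega_G\to\Omega_\A$ and show, for $\A$ with the short cycle property, that it is a bijection \cite[Proposition~3.4]{AK19} and that it conjugates $F_G$ to $F_\A$ \cite[Theorem~3.10]{AK19}. For the bijection they follow the boundary curves of the pieces. For the conjugacy they determine which generator each map applies. This leads to three cases on $\Omega_G\cap\Omega_\A$ and four on each of the two kinds of ``corners'' of $\Omega_\A$, one of which uses the symmetry of the regular polygon and the expansion of the generators. Abrams~\cite{A20} later adapted their construction to partitions with all $A_i\in\{P_i,Q_i\}$.

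We never compare the generators applied by the two maps. Instead we count, with signs, the walls passed on the way toward the forward endpoint $w$. One step of $F_G$ or of $F_\A$ counts $1$, and $\Phi$ counts $0$. Different tiles along a geodesic have different counts, so $\Phi^{-1}\circ F_\A\circ\Phi$ must be $F_G$.

The count itself is standard: it is the Busemann cocycle of the Cayley graph of $\Gamma$. The fact behind its use, that cutting sequences and boundary expansions both follow shortest paths in this graph, is due to Birman and Series~\cite{BiS87,S86}. The closest earlier argument is that of Series~\cite{S86}, who obtains a conjugacy for the Bowen--Series map by analyzing how two such paths can differ. A grading of tiles along shortest paths also appears in~\cite{BKS}, and Lemma~\ref{count}(1) below is a counterpart of the constant slope property found in~\cite{AKU}. The map $\Phi$ comes from~\cite{AF91,AK19}. Our contribution is the observation that the cocycle alone forces $\Phi$ to be a conjugacy, together with a proof of bijectivity that takes place at a single vertex.

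In Section~\ref{sec reduction} we define the arithmetic maps and state the invariance of $\Omega_\A$. Section~\ref{sec conjugacy} contains the proof of the theorem, and Section~\ref{sec cross-section} draws its consequence for cross-sections. The invariance of $\Omega_\A$ is a result of~\cite{KU17} that is quoted in~\cite{AK19}. We verify it in Section~\ref{sec invariance}, so that our proof assumes only the properties of $\F$ listed above.

\section{Boundary maps and their natural extensions}\label{sec reduction}

Let $\A=\{A_1,\dots,A_{8g-4}\}$ with $A_i\in[P_i,Q_i]$. The boundary map and its natural extension are given by
\[ f_\A(w)=T_iw,\qquad F_\A(u,w)=(T_iu,T_iw)\qquad\text{if } w\in[A_i,A_{i+1}). \]
As for $F_G$, the generator $T_i$ is applied only when $w\in[P_i,Q_{i+1})$. The partition $\A$ has the \emph{short cycle property} if, for all $i$, we have $A_i\in(P_i,Q_i)$ and
\begin{equation}\label{short cycle}
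f_\A(T_iA_i)=f_\A(T_{i-1}A_i).
\end{equation}
The partitions used by Adler and Flatto are $\P=\{P_i\}$ and $\Q=\{Q_i\}$.

Define points $B_i$, $C_i$, $D_i$ of $\Sb$ by
\begin{equation}\label{BCD}
T_iC_{i-1}=A_{\rho(i)},\qquad T_iA_i=B_{\rho(i)},\qquad T_iB_i=D_{\rho(i)};
\end{equation}
the $B_i$ and $C_i$ are those of~\cite{KU17,AK19}. Let $\Omega_\A$ be the region between the two staircases with corner points $(P_i,B_i)$ and $(Q_{i+1},C_i)$. Explicitly, each $u\in\Sb$ determines indices $i$ and $j\in\{i-2,i-1\}$ by
\begin{equation}\label{ij}
u\in[P_{i-1},P_i)\cap[Q_j,Q_{j+1}),
\end{equation}
and then
\begin{equation}\label{fiber A}
(u,w)\in\Omega_\A\iff w\in[B_i,C_{j-1}).
\end{equation}

\begin{prop}[{cf.~\cite[Theorems~1.3 and~2.1]{KU17}}]\label{invariance}
If $\A$ has the short cycle property, or $\A=\P$, or $\A=\Q$, then $F_\A$ maps $\Omega_\A$ bijectively onto itself.
\end{prop}

Katok and Ugarcovici also show that $\Omega_\A$ is, up to its boundary, the global attractor of $F_\A$. We will not need this.

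\begin{remark}
In~\cite{AK19} the sets $\Omega_G$ and $\Omega_\A$ are the closures of ours. Statements about them must be read up to boundary curves, since with closed sets $\Phi$ sends the curved edge of a bulge into $\Omega_G\cap\Omega_\A$, where it is the identity. With our half-open sets there are no exceptional points.
\end{remark}

\section{Conjugacy between \texorpdfstring{$F_G$ and $F_\A$}{geometric and arithmetic maps}}\label{sec conjugacy}

The formula for $\sigma$ gives $\rho^2(i)=i+4g-2$. As in~\cite{AK19}, we set
\[ \tau(i):=i+4g-2,\qquad U_i:=(T_{\rho(i)}T_i)^{-1}. \]
Then $\tau$ is an involution, and the last relation in \eqref{relations} says that $U_i^{-1}=U_{\tau(i)}$.

The two walls through $V_i$, namely $P_{i-1}Q_i$ and $P_iQ_{i+1}$, cut $\D$ into four quadrants. We number them counterclockwise and attach to each its arc at infinity and a marked point (see Figure~\ref{fig vertex}):
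\[
\begin{array}{l|cccc}
\text{quadrant at }V_i & 1&2&3&4\\ \hline
\text{arc} & [P_{i-1},P_i) & [P_i,Q_i) & [Q_i,Q_{i+1}) & [Q_{i+1},P_{i-1})\\
\text{marked point} & C_{i-1} & A_i & B_i & D_i
\end{array}
\]
The tile $\F$ lies in quadrant $4$, and $T_i^{-1}\F$ lies in quadrant $3$. Let $r_i$ be the rotation of $\D$ by the angle $\pi$ about $V_i$. It exchanges opposite quadrants, and for $u\in\Sb$ the geodesic from $u$ through $V_i$ ends at $r_iu$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.4, font=\small]
  \draw (0,0) circle (1);
  \draw [thick] (-45:1) -- (135:1);
  \draw [thick] (45:1) -- (225:1);
  \draw [dashed] (27:1) -- (207:1);
  \node at (-45:1.17) {$P_{i-1}$};
  \node at (45:1.13) {$P_i$};
  \node at (135:1.13) {$Q_i$};
  \node at (225:1.17) {$Q_{i+1}$};
  \node at (27:1.1) {$u$};
  \node at (207:1.15) {$r_iu$};
  \foreach \a in {-12,95,168,262} \fill (\a:1) circle (0.02);
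  \node at (-12:1.22) {$C_{i-1}$};
  \node at (95:1.12) {$A_i$};
  \node at (168:1.14) {$B_i$};
  \node at (262:1.13) {$D_i$};
  \fill (0,0) circle (0.02);
  \node at (0,-0.19) {$V_i$};
  \node at (-8:0.62) {$T_{i-1}^{-1}\F$};
  \node at (90:0.55) {$U_i\F$};
  \node at (172:0.62) {$T_i^{-1}\F$};
  \node at (270:0.55) {$\F$};
\end{tikzpicture}
\caption{The quadrants at $V_i$, with $V_i$ moved to the center. Each is labeled by its tile at $V_i$.}
\label{fig vertex}
\end{figure}

\begin{lem}\label{vertex}
The map $T_i$ sends the quadrant, arc and marked point numbered $n$ at $V_i$ to those numbered $n+1\pmod 4$ at $V_{\rho(i)}$. Consequently $U_i^{-1}$ sends them to those numbered $n+2$ at $V_{\tau(i)}$, the tile in quadrant $2$ at $V_i$ is $U_i\F$, and each marked point lies in the closure of its arc.
\end{lem}

\begin{proof}
Since $T_i$ preserves orientation and permutes the walls, it shifts the numbers of the quadrants and arcs cyclically. It sends $T_i^{-1}\F$ to $\F$, so the shift is by one. For the marked points with $n=1,2,3$ the claim is the definition \eqref{BCD}. These three equations give $D_{\rho^3(i)}=T_{\rho^2(i)}T_{\rho(i)}T_iC_{i-1}$, so $T_{\rho^3(i)}D_{\rho^3(i)}=C_{i-1}$ by \eqref{relations}, which is the claim for $n=4$. The consequences follow by iteration, since $A_i\in[P_i,Q_i]$.
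\end{proof}

The set $\Omega_G$ has a description parallel to \eqref{fiber A}. For $u$ as in \eqref{ij}, the points
\begin{equation}\label{order}
u,\ Q_i,\ Q_{i+1},\ P_{j-1},\ P_j
\end{equation}
are distinct and in counterclockwise order. Moreover $u$ lies in arc $1$ at $V_i$ and in arc $3$ at $V_j$, so
\begin{equation}\label{ends}
r_iu,\ B_i\in[Q_i,Q_{i+1}]\qquad\text{and}\qquad r_ju,\ C_{j-1}\in[P_{j-1},P_j].
\end{equation}

\begin{lem}\label{fiber G}
For $u$ as in \eqref{ij}, we have $(u,w)\in\Omega_G$ if and only if $w\in[r_iu,r_ju)$.
\end{lem}

\begin{proof}
As $\F$ is compact and convex, the points $w$ for which $uw$ meets the interior of $\F$ form an open arc not containing $u$. Its endpoints give the only two geodesics from $u$ that touch $\F$ without entering it. The geodesic from $u$ through $V_i$ is one of them, because it stays in the closed quadrants $1$ and $3$ at $V_i$. For the same reason so is the geodesic from $u$ through $V_j$. By \eqref{order} and \eqref{ends} the open arc is $(r_iu,r_ju)$, and the definition of crossing adds its initial point.
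\end{proof}

By \eqref{fiber A}, \eqref{ends} and Lemma~\ref{fiber G}, the sets $\Omega_G$ and $\Omega_\A$ agree outside the rectangles
\[ R^i:=[P_{i-1},P_i)\times[Q_i,Q_{i+1}),\qquad R_{j-1}:=[Q_j,Q_{j+1})\times[P_{j-1},P_j), \]
which are pairwise disjoint by \eqref{order}. Note that $R^i$ is the product of arcs $1$ and $3$ at $V_i$, and $R_{j-1}$ is the product of arcs $3$ and $1$ at $V_j$. The upper and lower \emph{bulges} and \emph{corners} of~\cite{AK19}, written as in~\cite{A20}, are
\begin{align*}
\Bs^i&=(\Omega_G\setminus\Omega_\A)\cap R^i, & \Cs^i&=(\Omega_\A\setminus\Omega_G)\cap R^i,\\
\Bs_i&=(\Omega_G\setminus\Omega_\A)\cap R_i, & \Cs_i&=(\Omega_\A\setminus\Omega_G)\cap R_i.
\end{align*}
Thus $\Omega_G$ is the disjoint union of $\Os:=\Omega_G\cap\Omega_\A$ and the bulges, and $\Omega_\A$ is the disjoint union of $\Os$ and the corners. The map of Abrams and Katok is
\begin{equation}\label{Phi}
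\Phi=\begin{cases}
\Id & \text{on }\Os,\\
U_{\tau(i)}=U_i^{-1} & \text{on }\Bs^i,\\
U_{\tau(i)+1}=U_{i+1}^{-1} & \text{on }\Bs_i.
\end{cases}
\end{equation}

\begin{prop}\label{bijection}
We have $\Phi(\Bs^i)=\Cs_{\tau(i)-1}$ and $\Phi(\Bs_i)=\Cs^{\tau(i)+1}$. Hence $\Phi$ maps $\Omega_G$ bijectively onto $\Omega_\A$.
\end{prop}

\begin{proof}
Order the points of each arc in \eqref{ends} counterclockwise. By \eqref{fiber A} and Lemma~\ref{fiber G}, for all $i$ and $j$ the two sets are cut out of the rectangles by these inequalities:
\[
\begin{array}{l|cc}
 & \Omega_G & \Omega_\A\\ \hline
\text{in }R^i & w\ge r_iu & w\ge B_i\\
\text{in }R_{j-1} & w<r_ju & w<C_{j-1}
\end{array}
\]
Now take $j=\tau(i)$. By Lemma~\ref{vertex}, $U_i^{-1}$ maps $R^i$ onto $R_{j-1}$, preserving order, and sends $B_i$ to $C_{j-1}$. It sends $V_i$ to $V_j$, so $U_i^{-1}r_i=r_jU_i^{-1}$. It therefore turns each inequality in the first row into the negation of the one below it. That is, for $\g\in R^i$,
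\[ \g\in\Omega_G\iff U_i^{-1}\g\notin\Omega_G,\qquad \g\in\Omega_\A\iff U_i^{-1}\g\notin\Omega_\A. \]
Hence $U_i^{-1}\Bs^i=\Cs_{j-1}$ and $U_i^{-1}\Cs^i=\Bs_{j-1}$. Since $U_i=U_j^{-1}$, the second equality says that $\Phi(\Bs_{j-1})=\Cs^{\tau(j)}$.
\end{proof}

We now count walls. The endpoints $a,b$ of a wall divide $\Sb$ into the arcs $[a,b)$ and $[b,a)$, and we regard each arc as lying on the side of the wall that it bounds. For $w\in\Sb$ and a tile $X$, let $\chi_{L,w}(X)$ be $1$ if $X$ is on the same side of the wall $L$ as $w$, and $0$ otherwise. For $T\in\Gamma$, set
\[ \beta(T,w):=\sum_{\text{walls }L}\big(\chi_{L,w}(T^{-1}\F)-\chi_{L,w}(\F)\big). \]
Only the finitely many walls that separate $\F$ from $T^{-1}\F$ contribute. Since $\chi_{TL,Tw}(TX)=\chi_{L,w}(X)$, the sums telescope:
\begin{equation}\label{cocycle}
\beta(T'T,w)=\beta(T',Tw)+\beta(T,w).
\end{equation}

\begin{lem}\label{count}\leavevmode
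\begin{enumerate}
\item If $w\in[P_i,Q_{i+1})$, then $\beta(T_i,w)=1$.
\item If $w$ lies in arc $1$ or arc $3$ at $V_i$, then $\beta(U_i^{-1},w)=0$.
\item Let $\g=uw$. If $T\g,T'\g\in\Omega_G$ and $\beta(T,w)=\beta(T',w)$, then $T=T'$.
\end{enumerate}
\end{lem}

\begin{proof}
A wall that separates two tiles contains their intersection. So the only wall separating $\F$ from $T_i^{-1}\F$ is $P_iQ_{i+1}$, which gives (1). Likewise the walls separating $\F$ from $U_i\F$ are the two through $V_i$. In (2) exactly one of them separates $\F$ from $w$, so they contribute $1$ and $-1$.

In (3), suppose that $T\ne T'$. Then $\g$ crosses the distinct tiles $X=T^{-1}\F$ and $X'=(T')^{-1}\F$, which are separated by a finite nonempty set of walls. Take $w'$ slightly counterclockwise from $w$, so that $uw'$ meets the interiors of both tiles and $w'$ is on the same side as $w$ of each of these walls. Say $uw'$ meets $X$ first. It passes through each of these walls on its way to $X'$ and cannot pass through it again, so each has $w$ on the side of $X'$. Thus $\beta(T',w)-\beta(T,w)$ is the number of these walls, which is not zero.
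\end{proof}

\begin{thm}\label{conjugacy}
Suppose that $\A$ has the short cycle property, or that $\A=\P$ or $\A=\Q$. Then the bijection $\Phi$ of \eqref{Phi} conjugates $F_G$ to $F_\A$: the diagram
\[
\begin{CD}
\Omega_G @>{F_G}>> \Omega_G\\
@V{\Phi}VV @VV{\Phi}V\\
\Omega_\A @>{F_\A}>> \Omega_\A
\end{CD}
\]
commutes at every point of $\Omega_G$.
\end{thm}

\begin{proof}
Let $\g=uw\in\Omega_G$. By Propositions~\ref{invariance} and~\ref{bijection}, the geodesic $\Phi^{-1}F_\A\Phi(\g)$ is defined and belongs to $\Omega_G$, as does $F_G(\g)$.

At each point of its domain, each of our maps acts by a specified element of $\Gamma$. Evaluate $\beta$ on this element and the forward endpoint. The value is $1$ for $F_G$ and for $F_\A$ by Lemma~\ref{count}(1). It is $0$ for $\Phi$ by Lemma~\ref{count}(2), and hence for $\Phi^{-1}$ by \eqref{cocycle}. Therefore, again by \eqref{cocycle},
\[ F_G(\g)=T\g\quad\text{and}\quad\Phi^{-1}F_\A\Phi(\g)=T'\g,\qquad\text{where }\beta(T,w)=1=\beta(T',w). \]
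By Lemma~\ref{count}(3), $T=T'$.
\end{proof}

\section{Cross-sections}\label{sec cross-section}

Let $\A$ be as in Theorem~\ref{conjugacy}, and let $\pi:S\D\to SM$ be the projection of unit tangent bundles. For $\g\in\Omega_G$, let $\psi(\g)$ be the unit tangent vector to $\g$ at its first point in $\F$. By Proposition~\ref{bijection}, a geodesic $\g\in\Omega_\A$ crosses $\F$, $U_i\F$ or $U_{i+1}\F$ according as it lies in $\Os$, $\Cs^i$ or $\Cs_i$. Let $\varphi(\g)$ be its unit tangent vector at its first point in that tile. The \emph{geometric} and \emph{arithmetic cross-sections} are $C_G=\pi\psi(\Omega_G)$ and $C_\A=\pi\varphi(\Omega_\A)$. We recover the results of~\cite[Section~4]{AK19}.

\begin{cor}
We have $C_\A=C_G$, so the two cross-sections have the same first return map. On geodesics that avoid the vertices of the tiling, $\pi\circ\varphi$ is injective and conjugates $F_\A$ to this return map.
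\end{cor}

\begin{proof}
If $\Phi$ acts on $\g$ by $T$, then $\varphi(\Phi\g)=T\psi(\g)$ by the definition of $\varphi$. Hence $\pi\circ\varphi\circ\Phi=\pi\circ\psi$, and $C_\A=C_G$. If $\g\in\Omega_G$ avoids the vertices, then $\psi(\g)$ is the only lift of $\pi\psi(\g)$ that is based on $\partial\F$ and points into $\F$. The next return occurs when $\g$ leaves $\F$, at the vector $\pi\psi(F_G\g)$. So the last assertion holds for $\pi\circ\psi$ and $F_G$, and Theorem~\ref{conjugacy} transfers it to $\pi\circ\varphi$ and $F_\A$.
\end{proof}

\section{Invariance of the rectilinear set}\label{sec invariance}

Here we check Proposition~\ref{invariance} in our half-open convention. The facts in this section are due to Katok and Ugarcovici~\cite{KU17}, and we follow their method of mapping horizontal strips.

Let $s=\sigma(k)$. By Lemma~\ref{vertex}, $T_k$ sends $V_k$ to $V_{s+1}$ and raises the quadrant numbers there by one. As the inverse of $T_s$, it sends $V_{k+1}$ to $V_s$ and lowers the numbers there by one. Thus
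\begin{equation}\label{images}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccc|cccc}
x & P_{k-1}&P_k&Q_k&P_{k+1}&Q_{k+1}&Q_{k+2}&A_k&B_k&C_k&A_{k+1}\\ \hline
T_kx & P_{s+1}&Q_{s+1}&Q_{s+2}&P_{s-1}&P_s&Q_s&B_{s+1}&D_{s+1}&D_s&C_{s-1}
\end{array}
\end{equation}

\begin{lem}\label{in strip}
For $\A$ as in Proposition~\ref{invariance}, we have $B_k,C_k\in[A_k,A_{k+1}]$ for all $k$.
\end{lem}

\begin{proof}
The pair $(B_k,C_k)$ is $(Q_k,P_k)$ for $\P$ and $(Q_{k+1},P_{k+1})$ for $\Q$, so assume the short cycle property. Note that $T_kx\ne T_{k-1}x$ for $x\in[P_k,Q_k)$. Indeed, these points lie in arc $3$ at $V_{\rho(k)}$ and arc $1$ at $V_{\rho^{-1}(k)}$, which are disjoint because the indices differ by $4g-2\ge6$.

Fix $i$, and put $t=\tau(i)$, $m=\rho(i)$ and $n=\rho^{-1}(i)-1$. Then $\sigma(m)=t-1$ and $\sigma(n)=t$, so \eqref{images} gives
\[ T_iA_i=B_m,\qquad T_{i-1}A_i=C_n,\qquad T_mB_m=D_t=T_nC_n. \]
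If $B_m\in[A_m,A_{m+1})$, then $f_\A(B_m)=D_t$. Otherwise $B_m\in[A_{m+1},Q_{m+1})$, and
\[ f_\A(B_m)=T_{m+1}B_m\ne D_t,\qquad D_t\in T_m[P_{m+1},Q_{m+1})=[P_{t-2},P_{t-1}). \]
If $C_n\in[A_n,A_{n+1})$, then $f_\A(C_n)=D_t$. Otherwise $C_n\in[P_n,A_n)$, and
\[ f_\A(C_n)=T_{n-1}C_n\ne D_t,\qquad D_t\in T_n[P_n,Q_n)=[Q_{t+1},Q_{t+2}). \]
The two exceptional alternatives place $D_t$ in disjoint arcs, so at most one of them occurs. Since $f_\A(B_m)=f_\A(C_n)$ by \eqref{short cycle}, neither does. As $i$ varies, $m$ and $n$ take all values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariance}]
By \eqref{fiber A} and Lemma~\ref{in strip}, the part of $\Omega_\A$ with $w\in[A_k,A_{k+1})$ consists of the three rectangles on the left below. Their images under $T_k$ are read from \eqref{images}:
\begin{align*}
[Q_{k+1},Q_{k+2})\times[A_k,C_k)&\longrightarrow[P_s,Q_s)\times[B_{s+1},D_s),\\
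[Q_{k+2},P_{k-1})\times[A_k,A_{k+1})&\longrightarrow[Q_s,P_{s+1})\times[B_{s+1},C_{s-1}),\\
[P_{k-1},P_k)\times[B_k,A_{k+1})&\longrightarrow[P_{s+1},Q_{s+1})\times[D_{s+1},C_{s-1}).
\end{align*}
The middle image is exactly the part of $\Omega_\A$ over $[Q_s,P_{s+1})$. Over $[P_s,Q_s)$ the fiber of $\Omega_\A$ is $[B_{s+1},C_{s-2})$, and as $k$ varies the images supply the two arcs $[B_{s+1},D_s)$ and $[D_s,C_{s-2})$. It remains to see that $D_s\in[B_{s+1},C_{s-2}]$. Applying $T_k$ to Lemma~\ref{in strip} gives $D_s,D_{s+1}\in[B_{s+1},C_{s-1}]$ for every $s$. Therefore
\[ D_s\in[B_{s+1},C_{s-1}]\cap[B_s,C_{s-2}]=[B_{s+1},C_{s-2}], \]
since $B_s\le B_{s+1}<C_{s-2}\le C_{s-1}$ along the arc $[Q_s,P_s]$ by Lemma~\ref{vertex}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A20} A.~Abrams, \emph{Extremal parameters and their duals for Fuchsian boundary maps}, arXiv:2001.11943.

\bibitem{AK19} A.~Abrams and S.~Katok, \emph{Adler and Flatto revisited: cross-sections for geodesic flow on compact surfaces of constant negative curvature}, Studia Math. \textbf{246} (2019), 167--202; arXiv:1710.07618.

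\bibitem{AKU} A.~Abrams, S.~Katok and I.~Ugarcovici, \emph{Rigidity of topological entropy of boundary maps associated to Fuchsian groups}, arXiv:2101.10271.

\bibitem{AF91} R.~Adler and L.~Flatto, \emph{Geodesic flows, interval maps, and symbolic dynamics}, Bull. Amer. Math. Soc. \textbf{25} (1991), 229--334.

\bibitem{BiS87} J.~Birman and C.~Series, \emph{Dehn's algorithm revisited, with applications to simple curves on surfaces}, in: Combinatorial Group Theory and Topology, Ann. of Math. Stud. \textbf{111}, Princeton Univ. Press, 1987, 451--478.

\bibitem{BS79} R.~Bowen and C.~Series, \emph{Markov maps associated with Fuchsian groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 153--170.

\bibitem{BKS} A.~Bufetov, A.~Klimenko and C.~Series, \emph{Convergence of spherical averages for actions of Fuchsian groups}, arXiv:1805.11743.

\bibitem{KU17} S.~Katok and I.~Ugarcovici, \emph{Structure of attractors for boundary maps associated to Fuchsian groups}, Geom. Dedicata \textbf{191} (2017), 171--198; arXiv:1610.00167.

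\bibitem{S86} C.~Series, \emph{Geometrical Markov coding of geodesics on surfaces of constant negative curvature}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 601--625.

\end{thebibliography}

\end{document}
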